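\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{ch}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cf}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Almost complex products of two CROSSes]{Almost complex structures on products of two\\ compact rank one symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $m$ and $n$ for which $S^{2m}\times\CP^n$ admits an almost complex structure. This completes the classification of the almost complex manifolds among the products of two compact rank one symmetric spaces, and among the Dold manifolds.
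\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Borel--Serre \cite{BorelSerre}, $S^2$ and $S^6$ are the only almost complex spheres. Other spheres can still be factors of almost complex manifolds: Sutherland \cite[Theorem 3.1]{Sutherland} showed that a product of even-dimensional spheres is almost complex exactly if it is a product of copies of $S^2$, $S^6$ and $S^2\times S^4$; see also Datta--Subramanian \cite{DattaSubramanian}. The corresponding question for $S^{2m}\times \CP^n$ was answered by Tang \cite{Tang} for $n=2,3$, and by Chakraborty--Thakur \cite{ChakrabortyThakur} for $n\not\equiv 3 \bmod 4$. In these cases the only examples with $m\neq 1,3$ are $S^4\times\CP^1$ and $S^4\times\CP^3$.

Here we answer the question for all $m$ and $n$. Let $\nu$ denote the $2$-adic valuation, and put
\[
d_m=\begin{cases}
2^{\nu(m)+2}\,(m-1)! & \text{if $m$ is even,}\\
2\,(m-1)! & \text{if } m\equiv 1 \bmod 4,\\
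(m-1)! & \text{if } m\equiv 3 \bmod 4.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $m,n\geq 1$. Then $S^{2m}\times\CP^n$ admits an almost complex structure if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $m=1$ or $m=3$;
\item $m=2$, and $n=1$ or $n=3$;
\item $n+1$ is divisible by $d_m$.
\end{enumerate}
\end{theorem}

In contrast to the cases known before, every even-dimensional sphere occurs. For $m=2,4,5,6,7$ the first examples of type (iii) are
\begin{gather*}
S^4\times\CP^7,\qquad S^8\times\CP^{95},\qquad S^{10}\times\CP^{47},\\
S^{12}\times\CP^{959},\qquad S^{14}\times\CP^{719}.
\end{gather*}

Gauduchon--Moroianu--Semmelmann \cite{GMS}, with one case supplied in \cite{MoroianuSemmelmann}, proved that a simply-connected compact inner symmetric space is stably almost complex only if it is a product of even-dimensional spheres and Hermitian symmetric spaces. This leaves open which of these products are almost complex. Theorem \ref{thm:main} shows that no irreducible factor on their list can be ruled out, and it provides the missing case for two factors of rank one.

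\begin{corollary}\label{cor:cross}
A product of two compact rank one symmetric spaces admits an almost complex structure if and only if both factors have odd dimension, or both are complex projective spaces, or the product is $S^6\times S^6$ or one of the manifolds listed in Theorem \ref{thm:main}.
\end{corollary}

Chakraborty--Thakur \cite{ChakrabortyThakur} also obtained nonexistence results for the Dold manifolds $P(r,n)$, the quotients of $S^r\times\CP^n$ by $(p,[q])\mapsto(-p,[\overline q])$. Although Theorem \ref{thm:main} makes many of these double covers almost complex, we will show:

\begin{theorem}\label{thm:dold}
Let $r,n\geq 1$. Then $P(r,n)$ admits an almost complex structure if and only if $(r,n)=(4,1)$.
\end{theorem}

Like the earlier work on this problem, and the recent nonexistence results of Liu--Yang \cite{LiuYang} for sphere bundles over $\CP^n$, our proof compares the Euler class with the top Chern classes of all stable almost complex structures. The description of these structures and of their Chern classes that we need is essentially contained in \cite{ChakrabortyThakur}; we include short proofs in Lemmas \ref{lem:stable} and \ref{lem:gamma}. For odd $m$ the theorem then follows quickly, see Section \ref{sec:odd}. For even $m$, treated in Section \ref{sec:even}, the main point is that the odd and the even powers of the hyperplane bundle behave very differently at the prime $2$. For the standard stable structures of $\CP^n$, the contribution of an odd power is divisible by $2^{n-m+2}$ (Proposition \ref{prop:oddpowers}). This gives the obstruction, and accounts for the exceptions (ii). For a suitable choice of structure, the contribution of the first power is exactly $2^{n-m+2}(m-1)!$, which takes care of all odd primes at once in the existence proof. Theorem \ref{thm:dold} is proven in Section \ref{sec:dold}. We do not classify products of more than two factors; Section \ref{sec:remark} shows that they give further examples.

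\section{Preliminaries}

\subsection{Stable almost complex structures}

Let $X$ be a closed connected oriented manifold of dimension $2d$, and $\rho\colon K(X)\to KO(X)$ the realification. By a \emph{stable almost complex structure} on $X$ we mean a class $\xi\in K(X)$ for which $\rho(\xi)-TX$ is an integer, i.e., a multiple of the trivial line bundle. The following criterion is due to Sutherland \cite[Theorem 1.1]{Sutherland} and Thomas \cite[Theorem 1.7]{Thomas}. The sign appears because we do not prescribe the orientation.

\begin{theorem}\label{thm:criterion}
The manifold $X$ admits an almost complex structure if and only if it has a stable almost complex structure $\xi$ with $c_d(\xi)[X]=\pm\chi(X)$.
\end{theorem}

Recall that $\rho(\overline\xi)=\rho(\xi)$, and that the complexification of $\rho(\xi)$ is $\xi+\overline\xi$. The total Chern class is determined rationally by the Chern character, through Newton's identity
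\begin{equation}\label{eq:newton}
\log c(\xi)=\sum_{i\geq 1}(-1)^{i-1}(i-1)!\,\ch_i(\xi).
\end{equation}

\subsection{Cohomology and K-theory}

From now on we write
\[
M=S^{2m}\times\CP^n,\qquad N=n+1,
\]
so that $\chi(M)=2N$. Let $L$ be the hyperplane bundle of $\CP^n$, and put $x=c_1(L)$ and $z=L-1$. Let $g$ be a generator of $\widetilde K(S^{2m})$. By Bott periodicity, $y=\ch(g)$ generates $H^{2m}(S^{2m};\ZZ)$, and $\overline g=(-1)^mg$. Moreover, $\rho(g)$ has order $2$ if $m\equiv 1\bmod 4$, and vanishes if $m\equiv 3\bmod 4$. Omitting pullbacks from the notation, we have
\[
H^*(M;\ZZ)=\ZZ[x,y]/(x^N,y^2),\qquad K(M)=K\oplus gK,
\]
where $K=K(\CP^n)=\ZZ[z]/(z^N)$. We orient $M$ by $x^ny$.

\begin{lemma}\label{lem:conjugation}
The group $\{a\in K\mid \overline a=a\}$ is generated by $1$ and the classes $L^{-k}+L^{k}$. The group $\{a\in K\mid \overline a=-a\}$ is generated by the classes $L^{-k}-L^{k}$ and, if $n$ is odd, $z^n$.
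\end{lemma}

\begin{proof}
Any $N$ consecutive powers of $L$ form a basis of $K$. If $n=2h$, we use the basis $L^{-h},\dots,L^h$, which is permuted by conjugation. If $n=2h+1$, these powers together with $L^{-h}(L-1)^n=z^n$ form a basis, and $\overline{z}^{\,n}=(-L^{-1}z)^n=-z^n$.
\end{proof}

For a power series $f$ in $x$ we denote by $\cf{f}$ the coefficient of $x^n$. Congruences modulo powers of $2$ are understood coefficientwise, in the ring $\ZZ_{(2)}$ of rational numbers with odd denominator.

For $0\leq t\leq N$, the class $\xi_t=(N-t)L+tL^{-1}$ is a stable almost complex structure on $\CP^n$, because the tangent bundle of $\CP^n$ is stably $NL$. Its total Chern class is represented by the polynomial
\[
C_t=(1+x)^{N-t}(1-x)^t=1+(N-2t)x+\frac{(N-2t)^2-N}{2}\,x^2+\cdots.
\]
As $x^NC_t(1/x)=(-1)^tC_t(x)$, we obtain
\begin{equation}\label{eq:topcoefficients}
\cf{C_t}=(-1)^t(N-2t),\qquad \cf{xC_t}=(-1)^t\,\frac{(N-2t)^2-N}{2}.
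\end{equation}

\section{The top Chern class}

We write an element of $K(M)$ as $\xi=\zeta+ga$ with $\zeta,a\in K$.

\begin{lemma}\label{lem:stable}
If $\zeta+ga$ is a stable almost complex structure on $M$, then
\begin{enumerate}[(a)]
\item $\zeta-NL$ is the sum of an integer and a class $b$ with $\overline b=-b$;
\item $c(\zeta)\equiv(1+x)^N \bmod 2$;
\item $\overline a=(-1)^{m-1}a$;
\item the rank of $a$ is even if $m\equiv 1\bmod 4$.
\end{enumerate}
Conversely, $\xi_t+ga$ is a stable almost complex structure on $M$ whenever $a$ is an integral combination of the classes $L^{-k}-(-1)^mL^k$, $k\geq 0$, and, if $m\equiv 3\bmod 4$, of $1$.
\end{lemma}

\begin{proof}
Spheres are stably parallelizable, so $NL$ is a stable almost complex structure on $M$. Let $b$ be the class of rank zero that differs from $\zeta-NL$ by an integer. Then $\rho(b+ga)=0$, and complexification gives
\[
b+\overline b+g\bigl(a+(-1)^m\overline a\bigr)=0.
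\]
This shows (a) and (c). Restricting to $\CP^n$, we see that $c(\zeta)$ reduces modulo $2$ to the total Stiefel--Whitney class of $\CP^n$, which is (b). Restricting to $S^{2m}$, we see that the rank of $a$ annihilates $\rho(g)$, which is (d).

For the converse, note that $g(L^{-k}-(-1)^mL^k)=gL^{-k}-\overline{gL^{-k}}$ lies in the kernel of $\rho$, and that so does $g$ if $m\equiv 3\bmod 4$.
\end{proof}

For $\xi\in K(M)$ we put
\[
\gamma(\xi)=(-1)^{m-1}c_{m+n}(\xi)[M].
\]
By Theorem \ref{thm:criterion}, we have to decide whether $\gamma$ takes one of the values $\pm 2N$ on a stable almost complex structure.

\begin{lemma}\label{lem:gamma}
For fixed $\zeta\in K$, the number $\gamma(\zeta+ga)$ is additive in $a$, and
\begin{align}
\gamma(\zeta+gL^k)&=(m-1)!\,\cf{c(\zeta)(1+kx)^{-m}},\label{eq:gammaL}\\
\gamma(\zeta+gz^n)&=(-1)^n(m+n-1)!.\label{eq:gammaz}
\end{align}
In particular, all values of $\gamma$ are divisible by $(m-1)!$.
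\end{lemma}

\begin{proof}
We have $c(\zeta+ga)=c(\zeta)c(ga)$. As $\ch(ga)=y\ch(a)$ and $y^2=0$, Equation \eqref{eq:newton} gives
\[
c(ga)=1+(-1)^{m-1}y\sum_{j\geq 0}(-1)^j(m+j-1)!\,\ch_j(a).
\]
This implies the additivity. For $a=L^k$ the sum equals
\[
(m-1)!\sum_{j\geq0}\binom{m+j-1}{j}(-kx)^j=(m-1)!\,(1+kx)^{-m},
\]
and for $a=z^n$ we have $\ch(a)=x^n$. The last statement holds because the powers of $L$ generate $K$ as a group.
\end{proof}

For odd $k$, the coefficient in \eqref{eq:gammaL} is highly divisible by $2$.

\begin{proposition}\label{prop:oddpowers}
Let $2\leq m\leq N$ and $0\leq t\leq N$, and let $k$ be an odd integer. Then $\cf{C_t\,(1+kx)^{-m}}$ is divisible by $2^{N-m+1}$.
\end{proposition}

\begin{proof}
Put $w=1+kx$. Then
\[
1+x=\frac{(k-1)+w}{k},\qquad 1-x=\frac{(k+1)-w}{k}.
\]
Since $k\pm1$ is even, it follows that $C_t=\sum_{i=0}^N\alpha_iw^i$ with $\alpha_i\in 2^{N-i}\ZZ_{(2)}$. Hence
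\[
\cf{C_t\,w^{-m}}=\sum_{i=0}^N\alpha_i\cf{w^{i-m}}.
\]
For $i\geq m$ the polynomial $w^{i-m}$ has degree at most $N-m<n$, so these summands vanish. For $i\leq m-1$ the series $w^{i-m}$ has integer coefficients, and $\alpha_i$ is divisible by $2^{N-m+1}$.
\end{proof}

The manifolds $S^2\times\CP^n$ and $S^6\times\CP^n$ are products of almost complex manifolds. In the next two sections we prove Theorem \ref{thm:main} for the other spheres.

\section{Spheres of dimension $4k+2$}\label{sec:odd}

\begin{proposition}\label{prop:odd}
Let $m\geq 5$ be odd. Then $M$ is almost complex if and only if $d_m$ divides $N$.
\end{proposition}

\begin{proof}
Let $\zeta+ga$ be a stable almost complex structure with $\gamma(\zeta+ga)=\pm2N$. As $(m-1)!$ divides $2N$, the number $N$ is even and $n$ is odd. By Lemmas \ref{lem:conjugation} and \ref{lem:stable},
\[
a=a_0+\sum_{k\geq 1}a_k(L^{-k}+L^k)
\]
with integers $a_k$, where $a_0$ is even if $m\equiv 1\bmod 4$. The series $(1-kx)^{-m}+(1+kx)^{-m}$ lies in $2\ZZ[[x^2]]$. Therefore Lemma \ref{lem:gamma} yields
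\[
\pm2N=(m-1)!\,\cf{c(\zeta)f}
\]
for some $f\in\ZZ[[x^2]]$, which is divisible by $2$ if $m\equiv 1\bmod 4$. Since $n$ is odd, only the coefficients of odd powers of $x$ in $c(\zeta)$ contribute to $\cf{c(\zeta)f}$. These are even, because $c(\zeta)\equiv(1+x^2)^{N/2}\bmod 2$. Thus $2d_m$ divides $2N$.

Conversely, assume that $d_m$ divides $N$. Put $t=N/2-1$ and $a_0=N/(m-1)!$. The integer $a_0$ is even if $m\equiv 1\bmod 4$, so $\xi_t+ga_0$ is a stable almost complex structure by Lemma \ref{lem:stable}. By \eqref{eq:topcoefficients} we have $\cf{C_t}=\pm2$, whence
\[
\gamma(\xi_t+ga_0)=a_0\,(m-1)!\,\cf{C_t}=\pm2N.\qedhere
\]
\end{proof}

\section{Spheres of dimension $4k$}\label{sec:even}

In this section $m$ is even. For $k\in\ZZ$ we consider the series
\begin{equation}\label{eq:phi}
\varphi_k=\frac{(1-kx)^{-m}-(1+kx)^{-m}}{2m}=\sum_{j\text{ odd}}\frac1j\binom{m+j-1}{j-1}k^jx^j.
\end{equation}
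The second expression shows that $\varphi_k\in x\,\ZZ_{(2)}[[x]]$, and that
\begin{equation}\label{eq:phieven}
\varphi_k\equiv kx \bmod 8\qquad\text{for even }k.
\end{equation}
By \eqref{eq:gammaL},
\begin{equation}\label{eq:gammaphi}
\gamma\bigl(\zeta+g(L^{-k}-L^k)\bigr)=2\cdot m!\,\cf{c(\zeta)\varphi_k}.
\end{equation}
For the obstruction we need these coefficients only modulo $4$, and there just two choices of $\zeta$ matter.

\begin{lemma}\label{lem:mod4}
Let $\zeta+ga$ be a stable almost complex structure on $M$. Then there is $t\in\{0,1\}$ such that $\cf{c(\zeta)\varphi_k}\equiv\cf{C_t\varphi_k}\bmod 4$ for all $k$.
\end{lemma}

\begin{proof}
Since $\varphi_k$ is divisible by $x$, we may compute $c(\zeta)$ modulo $x^n$. We have $c(z^n)\equiv 1\bmod x^n$. So by Lemmas \ref{lem:conjugation} and \ref{lem:stable}(a), there are integers $b_l$, almost all zero, with
\[
c(\zeta)\equiv(1+x)^N\prod_{l\geq 1}\Bigl(\frac{1-lx}{1+lx}\Bigr)^{b_l}\mod x^n.
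\]
Modulo $4$, the series
\[
\frac{1-lx}{1+lx}=1-\frac{2lx}{1+lx}
\]
depends only on the parity of $l$, and its square is $1$. Hence the product over $l$ is congruent modulo $4$ to $1$ or to $(1-x)/(1+x)$.
\end{proof}

\begin{proposition}\label{prop:evennecessary}
If $M$ is almost complex, then $d_m$ divides $N$, or $(m,n)$ is $(2,1)$ or $(2,3)$.
\end{proposition}

\begin{proof}
Let $\zeta+ga$ be a stable almost complex structure with $\gamma(\zeta+ga)=\pm2N$. By Lemmas \ref{lem:conjugation} and \ref{lem:stable}(c) and Equations \eqref{eq:gammaz} and \eqref{eq:gammaphi}, there are integers $a_k$ and $a'$, with $a'=0$ if $n$ is even, such that
\begin{equation}\label{eq:euler}
\pm2N=2\cdot m!\sum_{k\geq 1}a_k\cf{c(\zeta)\varphi_k}+a'\,(m+n-1)!.
\end{equation}
For even $n$ the right hand side would be divisible by $4$ and the left hand side would not. So $n$ is odd. Recall from Lemma \ref{lem:gamma} that $(m-1)!$ divides $2N$. If $n=1$ or $n=3$, this forces $m=2$.

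Let $n\geq 5$. The odd part of $d_m$ is that of $(m-1)!$, and so it divides $N$. It remains to show that
\begin{equation}\label{eq:goal}
\nu(N)\geq\nu(d_m)=\nu(m!)+2.
\end{equation}
The number $(m+n-1)!$ is divisible by $(m+2)(m+4)\cdot m!$, and hence by $8\cdot m!$. Thus \eqref{eq:euler} shows that $N/m!$ lies in $\ZZ_{(2)}$, and that
\begin{equation}\label{eq:eulermod4}
\pm\frac{N}{m!}\equiv\sum_{k\geq 1}a_k\cf{C_t\varphi_k}\mod 4,
\end{equation}
with $t$ as in Lemma \ref{lem:mod4}. In particular, $2\,(m-1)!$ divides $N$. We conclude that
\[
N\geq m+\nu(m)+2;
\]
for $m=2$ because $N\geq 6$, and for $m\geq 4$ because $2\,(m-1)!\geq 2m+2$.

If $k$ is odd, we apply Proposition \ref{prop:oddpowers} to $k$ and $-k$. By the definition of $\varphi_k$ this gives
\[
\nu\bigl(\cf{C_t\varphi_k}\bigr)\geq(N-m+1)-\nu(2m)\geq 2.
\]
So the odd $k$ do not contribute to \eqref{eq:eulermod4}. If $k$ is even, then \eqref{eq:phieven} and \eqref{eq:topcoefficients} give
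\[
\cf{C_t\varphi_k}\equiv k\cf{xC_t}\equiv k\,\frac N2\mod 4.
\]
Hence $N/m!$ is congruent modulo $4$ to an integer multiple of $N$. In other words,
\[
\nu(N)-\nu(m!)\geq\min\{2,\nu(N)\}.
\]
As $\nu(m!)\geq 1$, the left hand side is smaller than $\nu(N)$. So the minimum equals $2$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}\label{prop:evensufficient}
If $d_m$ divides $N$, or if $(m,n)$ is $(2,1)$ or $(2,3)$, then $M$ is almost complex.
\end{proposition}

\begin{proof}
Note that $d_m\geq 8(m-1)\geq 4m$. We take $t=m-1$ and put
\[
\gamma_k=\gamma\bigl(\xi_t+g(L^{-k}-L^k)\bigr).
\]
By Lemmas \ref{lem:stable} and \ref{lem:gamma}, every integral combination of $\gamma_1$ and $\gamma_2$ is the value of $\gamma$ on a stable almost complex structure. So it suffices to show that $\gcd(\gamma_1,\gamma_2)$ divides $2N$.

For $(m,n)=(2,1)$, Equation \eqref{eq:gammaphi} gives $\gamma_1=4=2N$. In all other cases $N\geq 2m$. Then $C_t\,(1+x)^{-m}$ is a polynomial of degree $N-m<n$, whereas
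\[
\cf{C_t\,(1-x)^{-m}}=\cf{\frac{(1+x)^{N-m+1}}{1-x}}=2^{N-m+1},
\]
because $N-m+1\leq n$. By \eqref{eq:gammaL} we obtain
\[
\gamma_1=2^{N-m+1}(m-1)!.
\]
For $(m,n)=(2,3)$ this is $8=2N$.

Finally, assume that $d_m$ divides $N$. Then $N$ is divisible by $8$ and $t$ is odd, so that $(N-2t)^2-N\equiv 4\bmod 8$. By \eqref{eq:topcoefficients} and \eqref{eq:phieven},
\[
\cf{C_t\varphi_2}\equiv 2\cf{xC_t}\equiv 4\mod 8.
\]
Therefore the integer $\gamma_2/(m-1)!=2m\cf{C_t\varphi_2}$ has valuation $\nu(m)+3$. As $\gamma_1/(m-1)!$ is a power of $2$, it follows that $\gcd(\gamma_1,\gamma_2)$ divides $2^{\nu(m)+3}(m-1)!=2d_m$, and hence $2N$.
\end{proof}

Propositions \ref{prop:odd}, \ref{prop:evennecessary} and \ref{prop:evensufficient} complete the proof of Theorem \ref{thm:main}.

\begin{remark}
For $S^4\times\CP^7$ we have
\[
C_1=1+6x+14x^2+14x^3-14x^5-14x^6-6x^7-x^8,
\]
and $\gamma_k=16k^7+168k^5-56k$. Thus $\gamma_1=128$ and $\gamma_2=7312$. As $7312-57\cdot128=16$, an explicit class satisfying the condition of Theorem \ref{thm:criterion} is
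\[
7L+L^{-1}+g\bigl(L^{-2}-L^2-57(L^{-1}-L)\bigr).
\]
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:cross}]
The dimensions of the two factors must have the same parity. The odd-dimensional compact rank one symmetric spaces are spheres and real projective spaces. The Calabi--Eckmann complex structures \cite{CalabiEckmann} on a product of two odd-dimensional spheres are invariant under the antipodal map of either factor, so all products of two such spaces are complex.

Now let both dimensions be even. Each factor of an almost complex product has trivial normal bundle, and so it is stably almost complex. This excludes the real projective spaces, which are not orientable, and by \cite{GMS} it excludes $\OP^2$ and $\HP^k$ for $k\geq 2$. Only spheres and complex projective spaces remain. A product of two complex projective spaces is complex. By Sutherland's theorem quoted in the introduction, the only almost complex product of two even-dimensional spheres different from $S^2=\CP^1$ is $S^6\times S^6$. All other products are covered by Theorem \ref{thm:main}.
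\end{proof}

\section{Dold manifolds}\label{sec:dold}

We now prove Theorem \ref{thm:dold}. By \cite{Dold}, the mod $2$ cohomology ring of $P(r,n)$ is $\ZZ_2[c,d]/(c^{r+1},d^{n+1})$, with $c$ of degree $1$ and $d$ of degree $2$, and the total Stiefel--Whitney class is $(1+c)^r(1+c+d)^{n+1}$. For the $6$-manifold $P(4,1)$ this gives $w_1=0$ and $w_2=c^2=\mathrm{Sq}^1c$, which is the reduction of an integral class. A closed oriented $6$-manifold with this property is almost complex, see \cite[Theorem 9]{Wall}.

Assume conversely that $P(r,n)$ is almost complex. Then $r=2m$ is even, and the double cover $M$ has an almost complex structure that is invariant under the covering involution $\tau$. Let $\zeta+ga$ be its class in $K(M)$. We have $\tau^*x=-x$ and $\tau^*y=-y$. Since $\tau$ preserves the orientation, $n$ is odd. From $\tau^*L=L^{-1}$ and $\tau^*g=-g$ we get
\[
\overline\zeta=\zeta,\qquad\overline a=-a.
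\]
If $m$ were odd, Lemma \ref{lem:stable}(c) would give $a=0$, and so $\gamma(\zeta+ga)=0\neq\pm2N$. Thus $m$ is even. By Lemma \ref{lem:stable}(a), the class $2\zeta=\zeta+\overline\zeta$ differs from $N(L+L^{-1})$ by an integer, and therefore
\[
c(\zeta)=C_{N/2}=(1-x^2)^{N/2}.
\]
Equation \eqref{eq:euler} holds with this value of $c(\zeta)$. By Proposition \ref{prop:evennecessary} there are two cases to exclude.

If $(m,n)=(2,3)$, then $\varphi_k=kx+2k^3x^3+\cdots$ and $\cf{c(\zeta)\varphi_k}=2(k^3-k)$. So the right hand side of \eqref{eq:euler} is divisible by $3$, while the left hand side is $\pm 8$.

If $d_m$ divides $N$, we claim that every summand on the right hand side of \eqref{eq:euler} has valuation at least $\nu(N)+2$, which is again a contradiction. We have $N\geq 4m\geq 8$. The number $(m+n-1)!$ is divisible by $N!$, and hence by $4N$. For odd $k$, Proposition \ref{prop:oddpowers} shows that $2m\cf{c(\zeta)\varphi_k}$ has valuation at least
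\[
N-m+1>\tfrac34N\geq\log_2N+2.
\]
For even $k$, Equation \eqref{eq:phi} shows that $\cf{c(\zeta)\varphi_k}$ is a $\ZZ_{(2)}$-linear combination of the numbers
\[
k^{2i-1}\binom{N/2}{i}=N\cdot\frac{k^{2i-1}}{2i}\binom{N/2-1}{i-1},\qquad 1\leq i\leq N/2.
\]
These have valuation at least $\nu(N)$, since $\nu(2i)\leq 2i-1$, and the factor $2\cdot m!$ is divisible by $4$. This proves the claim. Hence $(m,n)=(2,1)$, that is, $(r,n)=(4,1)$.

\section{A remark: More than two factors}\label{sec:remark}

Sutherland's theorem says that an almost complex product of even-dimensional spheres splits into almost complex pieces with one or two factors. This is no longer true once complex projective spaces are allowed. Consider
\[
X=(S^8\times S^2)\times(S^2\times S^2\times S^2)\times\CP^2,
\]
which has Euler characteristic $96$. On $S^8\times S^2$ we pull back twice a generator of $\widetilde K(S^{10})$ by a map of degree one, and on $S^2\times S^2\times S^2$ we pull back a generator of $\widetilde K(S^6)$ in the same way. Both manifolds are stably parallelizable and both classes lie in the kernel of $\rho$, so these are stable almost complex structures. By \eqref{eq:newton}, their top Chern numbers are $\pm2\cdot4!$ and $\pm2!$. On $\CP^2$ we take $\xi_1=2L+L^{-1}$, whose top Chern number is $-1$. The sum of the three classes has top Chern number $\pm96$, so $X$ is almost complex by Theorem \ref{thm:criterion}. On the other hand, none of $S^8$, $S^8\times S^2$ and $S^8\times\CP^2$ is almost complex.

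\begin{thebibliography}{99}

\bibitem{BorelSerre} Armand Borel and Jean-Pierre Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod}, Amer.\ J.\ Math.\ {\bf 75} (1953), 409--448.

\bibitem{CalabiEckmann} Eugenio Calabi and Beno Eckmann, \emph{A class of compact, complex manifolds which are not algebraic}, Ann.\ of Math.\ (2) {\bf 58} (1953), 494--500.

\bibitem{ChakrabortyThakur} Prateep Chakraborty and Ajay Singh Thakur, \emph{Nonexistence of almost complex structures on the product $S^{2m}\times M$}, Topology Appl.\ {\bf 199} (2016), 102--110; arXiv:1508.06458.

\bibitem{DattaSubramanian} B.\ Datta and S.\ Subramanian, \emph{Nonexistence of almost complex structures on products of even-dimensional spheres}, Topology Appl.\ {\bf 36} (1990), no.\ 1, 39--42.

\bibitem{Dold} Albrecht Dold, \emph{Erzeugende der Thomschen Algebra $\mathfrak N$}, Math.\ Z.\ {\bf 65} (1956), 25--35.

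\bibitem{GMS} Paul Gauduchon, Andrei Moroianu and Uwe Semmelmann, \emph{Almost complex structures on quaternion-K\"ahler manifolds and inner symmetric spaces}, Invent.\ Math.\ {\bf 184} (2011), no.\ 2, 389--403.

\bibitem{LiuYang} Chengwan Liu and Huijun Yang, \emph{On the non-existence of almost complex structures on sphere bundles over complex projective spaces}, preprint (2026), arXiv:2602.14945.

\bibitem{MoroianuSemmelmann} Andrei Moroianu and Uwe Semmelmann, \emph{Weakly complex homogeneous spaces}, J.\ Reine Angew.\ Math.\ {\bf 691} (2014), 229--244.

\bibitem{Sutherland} Wilson A.\ Sutherland, \emph{A note on almost complex and weakly complex structures}, J.\ Lond.\ Math.\ Soc.\ {\bf 40} (1965), 705--712.

\bibitem{Tang} Zizhou Tang, \emph{Almost complex structures on $S^{2m}\times\CP^2$ and $S^{2m}\times\CP^3$}, Chinese Sci.\ Bull.\ {\bf 37} (1992), 2025--2028.

\bibitem{Thomas} Emery Thomas, \emph{Complex structures on real vector bundles}, Amer.\ J.\ Math.\ {\bf 89} (1967), 887--908.

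\bibitem{Wall} C.\ T.\ C.\ Wall, \emph{Classification problems in differential topology. V. On certain $6$-manifolds}, Invent.\ Math.\ {\bf 1} (1966), 355--374.

\end{thebibliography}

\end{document}
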